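\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A gap theorem for the empirical Wasserstein distance of two-dimensional measures in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu$ be a probability measure on $\R^d$ that vanishes on sets of zero area. We prove that the mean Wasserstein distance between $\mu$ and the empirical measure of $n$ independent observations can be $o((\log n)^{3/4}/\sqrt n)$ only if $\mu$ is close to a plane at most locations and scales. In particular, the Ajtai--Koml\'os--Tusn\'ady rate $\sqrt{\log n/n}$ forces flatness. The exponent $3/4$ is optimal, and flatness at most scales cannot be replaced by rectifiability.
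\end{abstract}

\section{Introduction and notations}

Fix $d\ge 3$, and let $X_1,\dots,X_n$ be independent random vectors of $\R^d$ with law $\mu$. Every law in this paper has a finite first moment. Put $\mu_n=n^{-1}\sum_{i=1}^n\delta_{X_i}$. We write $|\cdot|$ for the Euclidean norm, $B(x,r)$ for the closed ball, and $\mathcal H^2$ for the two-dimensional Hausdorff measure. For $p\ge1$,
\[
W_p^p(\mu_n,\mu)=\inf_\gamma\int|x-y|^p\,\gamma(dx,dy),
\]
where $\gamma$ runs over the couplings of $\mu$ and $\mu_n$. We have $W_p\ge W_1$, and $W_1(\mu_n,\mu)$ is the supremum of $(\mu_n-\mu)(f)$ over $1$-Lipschitz functions $f$.

The flatness of $\mu$ in a ball is measured by the Jones number (see \cite{Jo,DS})
\[
\beta_\mu(x,r)=\inf_\Pi\frac1{\mu(B(x,r))}\int_{B(x,r)}\frac{\dist(y,\Pi)}r\,\mu(dy)\in[0,1],
\]
where $\Pi$ runs over the affine planes of dimension $2$. For $n\ge4$, let $N=\lfloor\log_4n\rfloor$ be the number of dyadic scales between $1$ and $n^{-1/2}$. We set
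\[
\bar\beta_n(\mu)=\frac1N\sum_{k=0}^{N-1}\int\beta_\mu(x,2^{-k})\,\mu(dx),
\]
\[
\rho_n(\mu,\Theta)=\frac1N\sum_{k=0}^{N-1}\mu\{x:\ \mu(B(x,2^{-k}))>\Theta4^{-k}\}.
\]

Dimension two is critical for $W_1$. In the plane, the general inequalities of Fournier and Guillin \cite{FG} and of Dedecker and Merlev\`ede \cite{DM} give the rate $\log n/\sqrt n$. It was asked in \cite{DM} whether, for a singular measure, an intrinsic dimension can take the place of the ambient one. Bounds of this kind are proved in \cite{Du,BLG,WB} and, for deviations, by Dedecker, Fischer and Michel \cite{DFM}. For a compactly supported measure whose balls have mass of order $r^2$, they place $\E W_1(\mu_n,\mu)$ between $1/\sqrt n$ and $\log n/\sqrt n$.

Within this range the dimension does not determine the rate. Ajtai, Koml\'os and Tusn\'ady \cite{AKT} showed that the uniform law on a square has the rate $\sqrt{\log n/n}$, which we call the AKT rate. It is an upper bound for every law on a square \cite{Ta,BL}. Exact constants are known on smooth closed surfaces for $p=2$ \cite{AST}, and for two samples on the flat torus for all $p$ \cite{AGGT}. On the other hand, Kloeckner \cite{Kl} found the full logarithm on a Cantor set with a metric of dimension two. Which geometric property of $\mu$ is needed for the AKT rate?

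We prove that flatness is needed, and that its failure has a definite price. If $\mu$ vanishes on $\mathcal H^2$-null sets and $\bar\beta_n(\mu)$ stays away from $0$, then $\E W_1(\mu_n,\mu)$ is at least of order
\[
\delta_n=\frac{(\log n)^{3/4}}{\sqrt n}.
\]
This order is attained. No doubling property, self-similarity or lower bound on the mass of balls is assumed. We know of no earlier result that deduces geometric information on $\mu$ from the logarithmic factor in its rate.

The proof borrows from several sources. The optimal flow is viewed as a martingale indexed by the scale; on the torus, this is the point of view of Armegioiu, Goldman, Grotto and Trevisan \cite{AGGT}. That independent divergence-free fields force a measure to be regular is a principle of De Philippis and Rindler \cite{DPR}, quantified by Bate and Weigt \cite{BaW}; we use the idea but not their theorems. Our Gaussian windows are a discrete form of Eldan's stochastic localization \cite{El,EM}. The last step is a local entropy average in the manner of Hochman and Shmerkin \cite{HS}. What gives the exact exponent is to stretch the windows along the flow of one sample, and to use them to test the fluctuations of a second sample.

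Section \ref{LB} contains the lower bounds in expectation, and Section \ref{AS} their almost sure form. Section \ref{UB} gives two upper bounds, which show that these results are sharp. Section \ref{QS} treats quasi-self-similar sets, for which we obtain a necessary and sufficient condition. All proofs are in Section \ref{Proofs}.

The notation $s\ll t$ stands for $s\le Ct$, with a constant $C$ depending only on $d$ unless stated otherwise.

\section{Lower bounds for the expectation}\label{LB}

We start with a bound that is uniform in $\mu$.

\begin{Theorem}\label{main}
For every $\varepsilon>0$ there is $\eta=\eta(d,\varepsilon)>0$ with the following property. For every $\Theta\ge1$ there are $c>0$ and $n_0$, depending only on $(d,\varepsilon,\Theta)$, such that
\[
\E W_1(\mu_n,\mu)\ge c\,\frac{(\log n)^{3/4}}{\sqrt n}
\]
for all $n\ge n_0$ and all laws $\mu$ on $\R^d$ satisfying $\bar\beta_n(\mu)\ge\varepsilon$ and $\rho_n(\mu,\Theta)\le\eta$.
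\end{Theorem}

\begin{Remark}
The condition on $\rho_n$ says that $\mu$ is at least two-dimensional at most scales. It holds whenever $\mu(B(x,r))\le\Theta r^2$ for all balls. It cannot be dropped: a measure of covering dimension less than $2$ has the rate $1/\sqrt n$ whether it is flat or not (see \cite{DFM}). The proof uses compactness, and gives no explicit value of $c$.
\end{Remark}

For a fixed measure, we get the following statement.

\begin{Corollary}\label{fixed}
Assume that $\mu$ vanishes on $\mathcal H^2$-null sets.
\begin{enumerate}
\item If $\E W_1(\mu_n,\mu)=o(\delta_n)$ along a sequence of integers, then $\bar\beta_n(\mu)\to0$ along that sequence.
\item If $\liminf_n\bar\beta_n(\mu)>0$, then
\begin{equation}\label{low}
\liminf_{n\to\infty}\delta_n^{-1}\,\E W_1(\mu_n,\mu)>0 .
\end{equation}
This is the case if $\liminf_{r\to0}\beta_\mu(x,r)>0$ on a set of positive measure.
\item Under the assumption of item 2, the bound \eqref{low} also holds for every law that dominates a positive multiple of $\mu$.
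\end{enumerate}
\end{Corollary}

\begin{Remark}
Here is a heuristic reason for the exponent. The local averages of the optimal flow form a martingale over $N$ scales, so their direction turns by about $N^{-1/2}$ per scale. The flow is then nearly straight in tubes that are $\sqrt N$ times longer than wide. The sampling error in such tubes creates a transverse flow of size $N^{-1/4}/\sqrt n$. Unless $\mu$ is nearly invariant in a transverse direction, the costs of these flows add up over the scales, for a total of $N^{3/4}/\sqrt n$. The same exponent appears in the theorem of Leighton and Shor \cite{LS} on $W_\infty$ in the square.
\end{Remark}

\section{Almost sure results}\label{AS}

For compactly supported laws, the lower bound is much larger than the fluctuations of $W_1(\mu_n,\mu)$. It therefore holds along almost every infinite sample.

\begin{Corollary}\label{as}
Assume that $\mu$ has compact support, vanishes on $\mathcal H^2$-null sets, and satisfies $\liminf_n\bar\beta_n(\mu)>0$. There is $c>0$ such that, almost surely, for all $p\ge1$,
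\[
\liminf_{n\to\infty}\frac{\sqrt n}{(\log n)^{3/4}}\,W_p(\mu_n,\mu)\ge c .
\]
\end{Corollary}

\section{Upper bounds and optimality}\label{UB}

\subsection{The exponent $3/4$}

\begin{Theorem}\label{cyl}
Let $\nu$ be a law on $[0,1)^{d-1}$ that charges at most $A2^k$ dyadic cubes of side $2^{-k}$, for every $k\ge0$. Let $\mu$ be the product of the uniform law on $[0,1]$ with $\nu$. Then $\E W_1(\mu_n,\mu)\ll\sqrt A\,\delta_n$.
\end{Theorem}

\begin{Remark}
Take $d=3$, and let $\nu$ be the natural measure on the four-corner Cantor set of ratio $1/4$. Then $\mu(B(x,r))\ll r^2$. A ball of radius $r\le1$ centered on the support contains a homothetic copy of $\mu$, with ratio of order $r$ and mass of order $r^2$. Since $\mu$ is not carried by a plane, $\beta_\mu(x,r)$ is bounded below. So $\E W_1(\mu_n,\mu)$ is exactly of order $\delta_n$, and the rate in Theorem \ref{main} cannot be improved.
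\end{Remark}

\subsection{Flatness and rectifiability}

A compactly supported law $\mu$ is called \emph{regular} if there is $A$ such that $A^{-1}r^2\le\mu(B(x,r))\le Ar^2$ for all $x$ in its support and all $r\le1$.

\begin{Theorem}\label{lac}
There is a regular law $\mu$ on $\R^3$ that vanishes on every Lipschitz image of $\R^2$ and satisfies $\E W_1(\mu_n,\mu)\ll\sqrt{\log n/n}$.
\end{Theorem}

\begin{Remark}
In this example $\limsup_{r\to0}\beta_\mu(x,r)>0$ at every point of the support. The average over scales in Corollary \ref{fixed} is thus necessary, even at the exact AKT rate. We do not know how fast $\bar\beta_n(\mu)$ must tend to $0$ at that rate.
\end{Remark}

\section{Quasi-self-similar sets}\label{QS}

Call a compact set $S$ \emph{quasi-self-similar} if there is $A$ such that, for all $x\in S$ and $0<r\le1$, some map $\psi:S\to S\cap B(x,r)$ satisfies
\[
A^{-1}r|y-z|\le|\psi(y)-\psi(z)|\le Ar|y-z|\qquad(y,z\in S).
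\]

\begin{Corollary}\label{qss}
Let $\mu$ be a regular law whose support $S$ is quasi-self-similar. The following are equivalent:
\begin{enumerate}
\item $S$ is bi-Lipschitz equivalent to a subset of $\R^2$;
\item $\E W_1(\mu_n,\mu)=O(\sqrt{\log n/n})$;
\item $\liminf_n\delta_n^{-1}\,\E W_1(\mu_n,\mu)=0$.
\end{enumerate}
\end{Corollary}

\section{Proofs}\label{Proofs}

The lower bounds rest on three tools, which we describe first.

\paragraph{The flow.} Put
\[
\alpha=N^{-3/4}\sqrt n\,\E W_1(\mu_n,\mu),\qquad\xi=N^{1/4}\sqrt n\,(\mu_n-\mu).
\]
Let $\gamma$ be a coupling of $\mu$ and $\mu_n$ that is optimal for $W_1$ and depends measurably on the sample \cite[Corollary 5.22]{Vi}. Define an $\R^d$-valued measure $J$ by
\[
J(\psi)=N^{1/4}\sqrt n\int\!\!\int_0^1\psi(x+t(y-x))\,(y-x)\,dt\,\gamma(dx,dy).
\]
Then $\int\nabla u\cdot dJ=\xi(u)$ for $u\in C^1_b$, and the total variation satisfies $\E\|J\|\le\alpha N$.

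Let $\mathcal D_l$ be the partition into dyadic cubes of side $2^{-l}$, and let $T_l$ be the conditional expectation given $\mathcal D_l$ under $\mu$. Set $\mathcal F_l=\sigma(\mu_n(Q),\,Q\in\mathcal D_l)$ and $J_l=\E(J\,|\,\mathcal F_l)$. Let $f_l$ be equal to $\xi(Q)/\mu(Q)$ on each $Q\in\mathcal D_l$ of positive mass. Then
\begin{equation}\label{div}
\int\nabla u\cdot dJ_l=\xi(T_lu)=\mu(uf_l),\qquad\E\|J_l\|\le\alpha N .
\end{equation}

\begin{Lemma}\label{coarse}
If $\alpha\le1$, then $\E\mu(|f_l|)\ll2^lN$ for all $l\ge0$.
\end{Lemma}

\begin{proof}
The functions $\psi_Q=(1-2^l\dist(\cdot,Q))_+$, $Q\in\mathcal D_l$, have bounded overlap. Testing against their signed sums gives $\sum_Q|(\mu_n-\mu)(\psi_Q)|\ll2^lW_1(\mu_n,\mu)$. By symmetrization and the contraction principle \cite[Lemma 6.3 and Theorem 4.4]{LT},
\[
\E|(\mu_n-\mu)(Q)|\le4\,\E|(\mu_n-\mu)(\psi_Q)|+2\mu(\psi_Q)/\sqrt n .
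\]
Summing over $Q$, we get $\E\mu(|f_l|)\ll2^l\alpha N+N^{1/4}$.
\end{proof}

\paragraph{Gaussian windows.} A \emph{window} is a pair $\omega=(z,B)$, where $z\in\R^d$ and $B$ is a positive definite matrix. For a finite vector measure $R$, we write
\[
\phi_\omega(x)=e^{-(x-z)\cdot B(x-z)/2},\qquad\mu_\omega=\frac{\phi_\omega\,\mu}{\mu(\phi_\omega)},\qquad R[\omega]=\frac{R(\phi_\omega)}{\mu(\phi_\omega)} .
\]
The letter $G$ always denotes a new independent standard Gaussian vector. If $X$ has law $\mu_\omega$ and $C$ is positive definite, the \emph{refinement} of $\omega$ by $C$ is the random window $\omega'=(z',B')$ given by
\begin{equation}\label{refine}
B'=B+C,\qquad B'(z'-X)=B(z-X)+C^{1/2}G .
\end{equation}
Let $g_B$ and $q$ be the centered Gaussian densities with covariances $B^{-1}$ and $B^{-1}-B'^{-1}$, so that $g_B=g_{B'}*q$. Completing the square shows that $(X,z')$ has the law
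\[
\frac{g_{B'}(x-z')\,q(z'-z)}{\mu*g_B(z)}\,\mu(dx)\,dz' .
\]
This formula has three consequences.

\begin{itemize}
\item[(W1)] Given $\omega'$, the law of $X$ is $\mu_{\omega'}$.
\item[(W2)] For bounded $h$,
\[
\E\big(h(z'-z)R[\omega']\big)=\frac1{\mu*g_B(z)}\int\big(g_{B'}*(hq)\big)(x-z)\,R(dx).
\]
In particular $\E R[\omega']=R[\omega]$.
\item[(W3)] Two successive refinements ending at a matrix $B''$ give $(X,z'')$ the same law as a single one. By backward induction, the same holds for finitely many refinements, each chosen in terms of the previous windows, provided the final matrix is fixed in advance.
\end{itemize}

For $X$ of law $\mu$, let $\omega^l=(X+2^{-l}G,4^lI)$. Given $\omega^l$, the law of $X$ is $\mu_{\omega^l}$, and $\E|R[\omega^l]|\le\|R\|$. A refinement of $\omega^l$ ending at $4^{l'}I$ has, jointly with $X$, the law of $\omega^{l'}$.

\paragraph{A convex function.} We view a pair of vectors $M=(v,v')$ as a $d\times2$ matrix, with Euclidean norm $|M|$. Let $M^{(r)}$ be the $(d+2)\times2$ matrix obtained by placing $M$ above $rI_2$, and let $\|\cdot\|_*$ be the sum of the singular values. Define
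\[
\Phi(M)=|v|+|M|+\sum_{r\in\{1,2,4,\dots\}}r^{-1/2}\Big[\big(\sqrt{r^2+|M|^2}-r\big)+\big(\|M^{(r)}\|_*-2r\big)\Big].
\]
Every term is convex and nonnegative, and $\Phi(M)\ll|M|$. The next lemma turns a small gap in Jensen's inequality for $\Phi$ into a bound on fluctuations.

\begin{Lemma}\label{fluct}
Let $M=(V,V')$ be an integrable random pair with mean $\bar M=(v,v')$, and let $D=\E\Phi(M)-\Phi(\bar M)$.
\begin{enumerate}
\item If $\theta\ge1$ and $|\bar M|\le3\theta$, then $\E|M-\bar M|\ll\theta^{3/4}\sqrt D+\theta^{1/2}D$.
\item Assume that $D\le1$, $|v'|\le2|v|$ and $K^2/2\le|v|\le2K^2$, with $K\ge2$. Put
\[
e=\frac v{|v|},\quad H=I-(1-K^{-1})ee^T,\quad c=\frac{v\cdot v'}{|v|^2},\quad y=v'-cv .
\]
Then
\[
\E|H(V-v)|\ll K\sqrt D,\qquad\E|H(V'-cV-y)|\ll(1+|y|)\big(\sqrt D+K^{-1/2}\big).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $U$ be a random vector with mean $\bar U\ne0$, let $g=\E|U|-|\bar U|$, and let $U^\perp$ be the part of $U$ orthogonal to $\bar U$. We have $|U^\perp|^2\le2|U|\,(|U|-U\cdot\bar U/|\bar U|)$. By the Cauchy--Schwarz inequality,
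\begin{equation}\label{euc}
\E|U^\perp|\le\sqrt{2g(|\bar U|+g)} .
\end{equation}
If $U=(Z,u)$, where $u$ is a constant vector of norm $r$ and $|\E Z|\le3r$, then $|Z-\E Z|\ll|U^\perp|$. In that case
\begin{equation}\label{euc2}
\E|Z-\E Z|\ll\sqrt{rg}+g .
\end{equation}
Item 1 follows by taking $Z=M$ and a dyadic $r\in[\theta,2\theta)$, since then $g\le\sqrt r\,D$.

For item 2, write $M=t\bar M+(R,R')$ with $(R,R')$ orthogonal to $\bar M$. Item 1 gives $\E|t-1|\ll\sqrt D$, and \eqref{euc} with $U=M$ gives $\E|R|+\E|R'|\ll K\sqrt D$. Set $Y=V'-cV$. Then
\[
V-v=(t-1)v+R,\qquad Y-y=(t-1)y+R'-cR .
\]
Here $|c|\le2$, $|Hv|\le2K$ and $y\cdot e=0$. The first bound follows, and so does the second one when $|y|\ge K$. In all cases $K^{-1}\E|e\cdot Y|\ll\sqrt D$. It remains to bound $\E|PY-y|$ when $|y|<K$, where $P=I-ee^T$.

Choose a dyadic $r\in[1+|y|,2+2|y|)$. Put $s=\sqrt{1+c^2}$, $u_1=(1,c)/s$, $u_2=(-c,1)/s$ and $\hat e=(e,0)\in\R^{d+2}$. The part of $M^{(r)}u_2$ orthogonal to $\hat e$ is $U=(PY/s,\,ru_2)$, and its mean is $\bar U=\bar M^{(r)}u_2$. The duality between $\|\cdot\|_*$ and the operator norm gives
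\[
\|M^{(r)}\|_*\ge\hat e\cdot M^{(r)}u_1+|U|,\qquad\text{hence}\qquad\E\|M^{(r)}\|_*\ge s|v|+\E|U| .
\]
Since $\bar M^{(r)}u_1=(sv+cy/s,\,ru_1)$, we also have
\[
\|\bar M^{(r)}\|_*\le|\bar M^{(r)}u_1|+|\bar U|\le s|v|+r^2/|v|+|\bar U| .
\]
Thus $g=\E|U|-|\bar U|\le\sqrt r\,D+r^2/|v|\ll r(D+K^{-1})$. We conclude with \eqref{euc2}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Suppose that the theorem fails for some $\varepsilon$. By a diagonal choice, there is a sequence of triples $(n,\mu,\Theta)$ with $\bar\beta_n(\mu)\ge\varepsilon$ and
\begin{equation}\label{hyp}
n\to\infty,\qquad1\le\Theta\le\log N,\qquad\rho_n(\mu,\Theta)\to0,\qquad\alpha\Theta^2\to0 .
\end{equation}
We shall show that \eqref{hyp} implies $\bar\beta_n(\mu)\to0$. All limits are taken along this sequence. We may assume $\alpha\le1$, so that
\begin{equation}\label{quant}
\E\int\dist(x,\{X_1,\dots,X_n\})\,\mu(dx)\le\E W_1(\mu_n,\mu)\le N2^{-N}.
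\end{equation}

\paragraph{Step 1. Windows that follow the flow.} Let $L=\lfloor N^{1/10}\rfloor$. Take the following independent objects: two samples of size $n$, a point $X$ of law $\mu$, a fair coin, an integer $a$ uniform on $\{0,\dots,N-1\}$, and an integer $j$ uniform on $\{0,\dots,L-1\}$. We write $J'_l,\xi',\mathcal F'_l$ for the objects built from the second sample. Put $k=a+j$ and $b=a+L+1$.

The law of $k$ is within $L/N$ of that of $a$ in total variation. It is therefore enough to prove that $\beta_\mu(X,2^{-k})\to0$ in probability. For the same reason, $\mu(B(X,2^{-k}))\le\Theta4^{-k}$ with probability tending to $1$. Note also that $j$, $L-j$ and $N-k$, divided by $\log N$, tend to infinity in probability.

Start from $\omega_0=\omega^a$, and set
\[
M_*=(v_0,v'_*)=(J_a[\omega_0],J'_a[\omega_0]),\qquad\theta=\max(|v_0|,N^{1/5}).
\]
Let $K=\sqrt{|v_0|}$ if $|v_0|\ge N^{1/5}$, and $K=1$ otherwise. Given $\omega_i=(z_i,B_i)$, put
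\[
M_i=(v_i,v'_i)=(J_a[\omega_i],J'_b[\omega_i]),\qquad e_i=\frac{v_i}{|v_i|},\qquad H_i=I-(1-K^{-1})e_ie_i^T,
\]
where $e_i$ is a fixed unit vector if $v_i=0$. For $i<L$, let $\omega_{i+1}$ be the refinement of $\omega_i$ by $3\cdot4^{a+i}H_i^2$. Then $B_i\le4^{a+i}I$. Finally, let $\omega_{L+1}$ be the refinement of $\omega_L$ ending at $4^bI$.

The windows do not depend on the second sample. By (W3), the quadruple $(a,X,\omega_0,\omega_{L+1})$ is independent of both samples. Let $\mathcal E$ be the event that $|v'_*|<|v_0|$, ties being decided by the coin. By symmetry,
\begin{equation}\label{half}
\P(\mathcal E\,|\,a,j,X,\omega_0,\omega_{L+1})=1/2 .
\end{equation}
From now on, $o_\P$ and $O_\P$ refer to $\P(\cdot\,|\,\mathcal E)$. Since $\P(\mathcal E)=1/2$, a bound in probability under $\P$ remains valid under $\P(\cdot\,|\,\mathcal E)$. By \eqref{half}, it suffices to prove that $\beta_\mu(X,2^{-k})=o_\P(1)$.

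\paragraph{Step 2. Increments of $\Phi$.} Let $\mathcal G_*$ be generated by $a$, $\omega_0$, $\mathcal F_a$, $\mathcal F'_a$ and the coin. Let $\mathcal G_i$ be generated by $\mathcal G_*$, $\mathcal F'_b$ and $\omega_1,\dots,\omega_i$. Given $\mathcal G_i$, the law of $X$ is $\mu_{\omega_i}$. By (W2), $M_*,M_0,\dots,M_{L+1}$ is a martingale. None of this involves $j$. We write $\E_j$ for the conditional expectation given $j$ and $\mathcal G_j$.

Put $\bar\Phi_l=\E\Phi(J_l[\omega^l],J'_l[\omega^l])$, so that $0\le\bar\Phi_l\ll\alpha N$ by \eqref{div}. Given $a$, the mean of $\Phi(M_*)$ is $\bar\Phi_a$. By (W3) and Jensen's inequality, that of $\Phi(M_{L+1})$ is at most $\bar\Phi_b$. Hence
\begin{equation}\label{budget}
\E\Phi(M_{L+1})-\E\Phi(M_*)\le\frac1N\sum_{l=0}^{N-1}(\bar\Phi_{l+L+1}-\bar\Phi_l)\ll\alpha L .
\end{equation}
We draw three consequences. First, averaging over $j$,
\begin{equation}\label{onestep}
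\E_j\Phi(M_{j+1})-\Phi(M_j)=o_\P(1).
\end{equation}
Second, apply Lemma \ref{fluct}(1) to $M_{j+1}$, conditionally on $j$ and $\mathcal G_*$. On $\mathcal E$ we have $|M_*|\le2\theta$, and the gap is $o_\P(L)$ with $L\le\sqrt\theta$. By the conditional Markov inequality,
\begin{equation}\label{persist}
|M_j-M_*|\le\E_j|M_{j+1}-M_*|=o_\P(\theta).
\end{equation}
Third, the numbers $\Delta_l=\E|v_{l+1}|-\E|v_l|$ are nonnegative, and $\sum_{l<L}\Delta_l\ll\alpha L$. For $i<i'$, we have $\E(|v_{i'}|-e_i\cdot v_{i'})=\Delta_i+\dots+\Delta_{i'-1}$. Therefore
\begin{equation}\label{turn}
\E\sum_{i<j}4^{i-j}\big(|v_j|-e_i\cdot v_j\big)\ll\frac1L\sum_{l<L}\Delta_l\ll\alpha .
\end{equation}

\paragraph{Step 3. Shape and mass of $\omega_j$.} Write $e=e_j$, $H=H_j$ and $m=\mu(\phi_{\omega_j})$. We use the coordinates $w=2^kH(x-z_j)$. In them, the matrix of $\omega_j$ is $\tilde B=4^{-k}H^{-1}B_jH^{-1}$, and that of $\omega_{j+1}$ is $\tilde B+3I$. Let $\nu$ and $\pi$ be the images of $\mu/m$ and $\mu_{\omega_j}$ under $x\mapsto w$, so that $\pi=e^{-w\cdot\tilde Bw/2}\nu$. We claim that
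\begin{equation}\label{shape}
\tilde B=I+o_\P(1),\qquad\int|w|^2d\pi=O_\P(1),
\end{equation}
\begin{equation}\label{mass}
m=O_\P(K\Theta4^{-k}),\qquad(nm)^{-1}=o_\P(1).
\end{equation}

By construction, $\tilde B=4^{-j}H^{-2}+3\sum_{i<j}4^{i-j}H^{-1}H_i^2H^{-1}$. This equals $I$ if $K=1$. Suppose that $K>1$, and put $s_i=\sqrt{1-(e_i\cdot e)^2}$. A computation in the plane of $e$ and $e_i$ gives
\[
\|H^{-1}H_i^2H^{-1}-I\|\le K^2s_i^2+Ks_i .
\]
By \eqref{persist}, $K^2\le2|v_j|$ with probability tending to $1$, and then $K^2s_i^2\le4(|v_j|-e_i\cdot v_j)$. Moreover $K^2=|v_0|=O_\P(\alpha N)$, so $4^{-j}K^2=o_\P(1)$. The first part of \eqref{shape} now follows from \eqref{turn} and the Cauchy--Schwarz inequality.

Let $U_i=(X-z_i)\cdot B_i(X-z_i)$ and $\kappa_i=\|B_i^{1/2}B_{i+1}^{-1}B_i^{1/2}\|\le1$. We have $\E U_0=d$, and \eqref{refine} gives $\E U_{i+1}\le\E(\kappa_iU_i)+d$. Summing over $i<L$, we obtain $\E((1-\kappa_j)U_j)\le2d$. Since $\kappa_j=1/4+o_\P(1)$, both $U_j$ and $\E_jU_j$ are $O_\P(1)$. This proves the second part of \eqref{shape}.

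For $R\ge1$, the ellipsoid $\{x:|w|\le R\}$ is covered by $\ll R^dK$ sets of diameter at most $2^{-k}$. If one of them contains a point $x$ with $\mu(B(x,2^{-k}))\le tm/K$, then its $\mu_{\omega_j}$-mass is at most $t$. Letting $t\to0$ and then $R\to\infty$, we get $m=O_\P(K\mu(B(X,2^{-k})))$, which gives the first part of \eqref{mass}. In particular $m=o_\P(1)$.

Since $B_j\le4^kI$, we have
\begin{equation}\label{harnack}
e^{-(\sqrt{U_j}+1)^2/2}\le\phi_{\omega_j}\le1\quad\text{on }B(X,2^{-k}).
\end{equation}
So $\mu(B(X,2^{-k}))=O_\P(m)$. By \eqref{quant} and Markov's inequality, for every $l$,
\[
\E\big(1-\mu(B(X,2^{-l}))\big)^n\le N2^{l-N}.
\]
Hence $n\mu(B(X,2^{-k}))\to\infty$ in probability, and \eqref{mass} is proved. In the next three steps we work on the event $\|\tilde B-I\|\le1/10$.

\paragraph{Step 4. Test functions.} Let $\mathcal U$ be the space of functions $u(w)=F(w)e^{-|w|^2}$, with $F$ a polynomial. We write $\tilde u(x)=u(2^kH(x-z_j))$. In Steps 4 and 5 the constants may depend on $u$. They are uniform on bounded subsets of finite-dimensional subspaces of $\mathcal U$.

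Any $\psi\in\mathcal U$ is a linear combination of derivatives of the Gaussian density with covariance $I/2$. Thus $\psi=g_{\tilde B+3I}*\psi^\flat$, where $\psi^\flat$ is the same combination for the covariance $I/2-(\tilde B+3I)^{-1}$. This covariance lies between $I/5$ and $I/3$. The density $q$ of (W2) has covariance $\tilde B^{-1}-(\tilde B+3I)^{-1}$, which lies between $I/2$ and $I$. So $h=\psi^\flat/q$ is bounded. By (W2), written in the coordinates $w$,
\[
|R(\tilde\psi)|/m\ll\E_j\big|R[\omega_{j+1}]\big|
\]
for every $\mathcal G_j$-measurable measure $R$.

Let $S$ be a $\mathcal G_j$-measurable $\R^d$-valued measure, and let $u\in\mathcal U$. We have $\nabla\tilde u(x)=2^kH\nabla u(w)$. Applying the last bound to the components of $\nabla u$ and of $H(S-S[\omega_j]\mu)$, we get
\begin{equation}\label{ibp}
\Big|\frac{2^{-k}}m\int\nabla\tilde u\cdot dS-HS[\omega_j]\cdot\nu(\nabla u)\Big|\ll\E_j\big|H(S[\omega_{j+1}]-S[\omega_j])\big| .
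\end{equation}

For $S=J_a$, the first term is negligible. Indeed $|\tilde u|\ll\phi_{\omega_j}$, and $\mu_{\omega_j}(|f_a|)=\E_j|f_a(X)|$. So \eqref{div} and Lemma \ref{coarse} give
\begin{equation}\label{free}
\frac{2^{-k}}m\Big|\int\nabla\tilde u\cdot dJ_a\Big|\ll2^{-k}\mu_{\omega_j}(|f_a|)=O_\P(2^{-j}N)=o_\P(1).
\end{equation}

\paragraph{Step 5. Fluctuations of the second sample.} For $S=J'_b$, the first term in \eqref{ibp} is $\zeta(u)=2^{-k}m^{-1}\xi'(T_b\tilde u)$. We show that its order is
\[
\tau=N^{1/4}2^{-k}m^{-1/2}.
\]
In the coordinates $w$, a cube of $\mathcal D_b$ has diameter at most $\sqrt d\,2^{k-b}$. Hence $|T_b\tilde u-\tilde u|^2\ll4^{k-b}\phi_{\omega_j}$. Also $|\mu(\tilde u)|\ll m$. Since $b-k\to\infty$ and $m\to0$ in probability,
\begin{equation}\label{var}
\operatorname{Var}_\mu(T_b\tilde u)=m\big(\nu(u^2)+o_\P(1)\big).
\end{equation}
The second sample is independent of $a$, $j$, the first sample and the windows. As $\nu(u^2)\ll1$, Chebyshev's inequality gives
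\begin{equation}\label{noiseup}
\zeta(u)=O_\P(\tau)\qquad\text{for every }u\in\mathcal U .
\end{equation}

For a lower bound, choose a unit vector $(t_0,t)\in\R\times\R^d$, measurably in terms of $\nu$, such that
\[
u_0(w)=(t_0+t\cdot w)e^{-|w|^2}\qquad\text{satisfies}\qquad\nu(\nabla u_0)=0 .
\]
This is possible because there are $d$ linear equations in $d+1$ unknowns. Any such $u_0$ has $\nu(u_0^2)>0$. Otherwise $t_0+t\cdot w=0$ almost everywhere, so that $\nu(\nabla u_0)=t\,\nu(e^{-|w|^2})$. This forces $t=0$, and then $t_0=0$.

For each $R$, consider the triples $(\pi,\tilde B,u_0)$ with $\int|w|^2d\pi\le R$, $\|\tilde B-I\|\le1/10$ and $\nu(\nabla u_0)=0$. They form a compact set, on which $\nu(u_0^2)$ is continuous and positive. By \eqref{shape}, it follows that $1/\nu(u_0^2)=O_\P(1)$.

The function $T_b\tilde u_0$ is bounded and does not depend on the second sample. By \eqref{var}, \eqref{mass} and the Berry--Esseen theorem, the conditional law of $\zeta(u_0)/(\tau\nu(u_0^2)^{1/2})$ is within $o_\P(1)$ of the standard Gaussian law in Kolmogorov distance. Therefore
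\begin{equation}\label{noiselow}
\tau=O_\P(|\zeta(u_0)|).
\end{equation}

\paragraph{Step 6. Two directions of invariance.} By \eqref{mass}, $\tau^{-2}=O_\P(K\Theta/\sqrt N)$.

On the event $K=1$, apply \eqref{ibp} to $S=J'_b$ and $u_0$. By \eqref{persist} and \eqref{noiselow}, we get $\tau=O_\P(N^{1/5})$. But on that event $\tau^{-1}=O_\P(N^{-1/4}\sqrt{\log N})$. Hence $\P(K=1\,|\,\mathcal E)\to0$.

We may thus assume that $K^2=|v_0|\ge N^{1/5}$. Since $|v_0|=O_\P(\alpha N)$, we obtain from \eqref{hyp} that
\begin{equation}\label{big}
\tau^{-2}=O_\P(\Theta\sqrt\alpha)=o_\P(1).
\end{equation}
By \eqref{onestep} and \eqref{persist}, with probability tending to $1$, Lemma \ref{fluct}(2) applies to $M_{j+1}$ under $\E_j$, with $D=o_\P(1)$. Let $c$ and $y$ be as in that lemma.

First take $S=J_a$ in \eqref{ibp}. The right-hand side is $o_\P(K)$, while $Hv_j=(1+o_\P(1))Ke$. With \eqref{free}, this gives
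\begin{equation}\label{inv1}
\nu(e\cdot\nabla u)=o_\P(1)\qquad\text{for every }u\in\mathcal U .
\end{equation}
Next take $S=J'_b-cJ_a$, for which $HS[\omega_j]=y$. We obtain
\begin{equation}\label{second}
\zeta(u)=\nu(y\cdot\nabla u)+o_\P(1+|y|),
\end{equation}
for every fixed $u\in\mathcal U$ and also for $u_0$. For $u_0$, this and \eqref{noiselow} give $\tau=o_\P(1+|y|)$. By \eqref{big}, it follows that $|y|\to\infty$ in probability, and that $\tau=o_\P(|y|)$. Now divide \eqref{second} by $|y|$ and use \eqref{noiseup}. The unit vector $e'=y/|y|$, which is orthogonal to $e$, satisfies
\begin{equation}\label{inv2}
\nu(e'\cdot\nabla u)=o_\P(1)\qquad\text{for every }u\in\mathcal U .
\end{equation}

By \eqref{shape}, we may pass to a subsequence along which $(\pi,e,e')$ converges in law under $\P(\cdot\,|\,\mathcal E)$. Let $\pi_\infty$ be the limit of $\pi$, and let $V_\infty$ be the plane spanned by the limits of $e$ and $e'$. Put $\sigma=e^{-|w|^2/2}\pi_\infty$. By \eqref{inv1} and \eqref{inv2}, almost surely,
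\[
\int v\cdot\nabla F\,d\sigma=2\int(v\cdot w)F\,d\sigma
\]
for all $v\in V_\infty$ and all polynomials $F$. By induction on the degree, $\sigma$ has the same moments as the product of $\mathcal N(0,I_{V_\infty}/2)$ with its own marginal on $V_\infty^\perp$. Both measures have Gaussian tails, so they are equal. Consequently
\begin{equation}\label{prod}
\pi_\infty=\mathcal N(0,I_{V_\infty})\otimes\pi^\perp
\end{equation}
for a random probability measure $\pi^\perp$ on $V_\infty^\perp$.

\paragraph{Step 7. The measure $\pi^\perp$ is a Dirac mass.} For a law $\lambda$, let $\mathcal I(\lambda)$ be the mutual information between a vector $Z$ of law $\lambda$ and $Z+G/\sqrt3$. The functional $\mathcal I$ is nonnegative, lower semicontinuous for weak convergence, and additive on product measures. It vanishes only on Dirac masses. By \eqref{prod},
\begin{equation}\label{infolow}
\mathcal I(\pi_\infty)=\log4+\mathcal I(\pi^\perp).
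\end{equation}

Let $\ell_i=\log\frac{d\mu_{\omega_i}}{d\mu}(X)$. The quantity $\E(\ell_{i+1}-\ell_i\,|\,\mathcal G_i)$ is the conditional mutual information between $X$ and $\omega_{i+1}$. It is nonnegative, and it equals $\mathcal I(\pi)$ for $i=j$. Let $h_l$ be the mutual information between $X$ and $\omega^l$, which is nonnegative and nondecreasing in $l$. Using $\mathcal E\in\mathcal G_*$ and then \eqref{half}, we get
\begin{equation}\label{chain}
\E(\mathcal I(\pi)\,|\,\mathcal E)\le\frac1L\E(\ell_{L+1}-\ell_0\,|\,\mathcal E)=\frac1L\E(h_b-h_a)\le\frac{L+1}{LN}\,h_{N+L}.
\end{equation}
By \eqref{quant}, there is a function $\hat X$ of $X$, taking at most $n$ values, with $\E|X-\hat X|\le N2^{-N}$. A random vector of mean norm $t$ has differential entropy at most $d\log(Ct)$. Applying this to $2^l(X-\hat X)+G$, and using the chain rule, we find
\[
h_l\le\log n+d\log(1+N2^{l-N})+C .
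\]
Hence $h_{N+L}\le N\log4+O(L)$. By \eqref{chain} and lower semicontinuity, $\E\,\mathcal I(\pi_\infty)\le\log4$. In view of \eqref{infolow}, $\pi^\perp$ is almost surely a Dirac mass.

\paragraph{Step 8. Back to balls.} Let $V$ be the plane spanned by $e$ and $e'$. Since $e\in V$, the matrix $H$ is the identity on $V^\perp$. By Step 7, there is a $\mathcal G_j$-measurable affine plane $\Pi$, parallel to $V$, such that
\[
\mu_{\omega_j}(\chi)=o_\P(1),\qquad\text{where }\chi=\min\big(1,2^k\dist(\cdot,\Pi)\big).
\]
Write $B_X=B(X,2^{-k})$. With probability tending to $1$ we have $\chi(X)<1$, and then $2^k\dist(\cdot,\Pi)\le2\chi$ on $B_X$. By \eqref{harnack},
\[
\beta_\mu(X,2^{-k})\le O_\P(1)\,\frac{\mu_{\omega_j}(\chi\mathbf 1_{B_X})}{\mu_{\omega_j}(B_X)} .
\]
A ball of radius $r$ is covered by $\ll1$ sets of diameter at most $r$. So every law $\lambda$ satisfies $\int_{B(x,r)}\lambda(B(x',r))^{-1}\lambda(dx')\ll1$. By Fubini's theorem, the $\E_j$-expectation of the last ratio is $\ll\mu_{\omega_j}(\chi)$.

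Thus $\beta_\mu(X,2^{-k})=o_\P(1)$. By Step 1, $\bar\beta_n(\mu)\to0$ along our subsequence. This contradicts $\bar\beta_n(\mu)\ge\varepsilon$. \qed

\subsection{Proof of Corollaries \ref{fixed} and \ref{as}}

The set where $\limsup_{r\to0}r^{-2}\mu(B(x,r))=\infty$ is $\mathcal H^2$-null \cite[Theorem 6.9]{Ma}, and so it is $\mu$-null. It follows that
\[
\sup_n\rho_n(\mu,\Theta)\le\mu\Big\{x:\ \sup_{k\ge0}4^k\mu(B(x,2^{-k}))>\Theta\Big\}\longrightarrow0\quad\text{as }\Theta\to\infty .
\]
Items 1 and 2 of Corollary \ref{fixed} now follow from Theorem \ref{main}. The last sentence of item 2 is Fatou's lemma.

For item 3, let $R_n(\mu)=\E\sup_f|\sum_{i\le n}\epsilon_if(X_i)|$. Here the $\epsilon_i$ are independent random signs, and $f$ runs over the $1$-Lipschitz functions with $f(0)=0$. By symmetrization,
\[
\tfrac n2\,\E W_1(\mu_n,\mu)\le R_n(\mu)\le2n\,\E W_1(\mu_n,\mu)+\sqrt n\,\E|X_1| .
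\]
The sequence $R_n(\mu)$ is nondecreasing and subadditive, so $R_l(\mu)\ge lR_n(\mu)/(2n)$ for $l\le n$. If $\tilde\mu\ge t\mu$, a sample of size $n$ from $\tilde\mu$ contains a sample from $\mu$ whose size is binomial with parameters $(n,t)$. Averaging over the signs of the other points gives $R_n(\tilde\mu)\ge tR_n(\mu)/2$. This proves item 3.

Finally, let the support of $\mu$ have diameter $\Delta<\infty$. McDiarmid's inequality \cite{McD} gives
\[
\P\big(|W_1(\mu_n,\mu)-\E W_1(\mu_n,\mu)|>t\big)\le2e^{-2nt^2/\Delta^2}.
\]
Take $t=(\log n)^{2/3}/\sqrt n$. Corollary \ref{as} follows from \eqref{low}, the Borel--Cantelli lemma and $W_p\ge W_1$. \qed

\subsection{Proof of Theorem \ref{cyl}}

We combine a dyadic decomposition with the Fourier method of \cite{BL}. Let $\mathcal B_0=\{1\}$. For $k\ge1$, let $\mathcal B_k$ be an orthonormal basis of the $\mathcal D_k$-measurable functions of $L^2(\nu)$ that are orthogonal to the $\mathcal D_{k-1}$-measurable ones. It has at most $A2^k$ elements. Let $c_0=1$ and $c_l(s)=\sqrt2\cos(\pi ls)$ for $l\ge1$.

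Let $f$ be $1$-Lipschitz with $f(0)=0$, and let $\hat f(l,h)$ be its coefficient on $c_l\otimes h$ in $L^2(\mu)$. The Lipschitz condition in the first variable, and then in the others, gives
\[
\sum_{l,h}l^2\hat f(l,h)^2\le1,\qquad\sum_l\sum_{h\in\mathcal B_k}\hat f(l,h)^2\ll4^{-k}\quad(k\ge0).
\]
The part of the expansion with $k\le N$ converges uniformly, and differs from $f$ by $\ll2^{-N}$ on a set of full measure that does not depend on $f$. The variables $\sqrt n(\mu_n-\mu)(c_l\otimes h)$ have second moment at most $1$.

Put $t_k=2^k/\sqrt N$. We apply the Cauchy--Schwarz inequality, with the second bound for $l\le t_k$ and the first one for $l>t_k$. This yields
\[
\sqrt n\,\E W_1(\mu_n,\mu)\ll1+\sum_{k=0}^N2^{-k}\sqrt{A2^k(1+t_k)}+\Big(\sum_{k=0}^N\frac{A2^k}{t_k}\Big)^{1/2}\ll\sqrt A\,N^{3/4},
\]
as claimed. \qed

\subsection{Proof of Theorem \ref{lac}}

Let $k_0=0$ and $k_i=2^i$ for $i\ge1$. Let $\epsilon_k(t)$ be the $k$th binary digit of $t$, and put $\varphi_i=\sum_{1\le l\le i}2^{-k_l}\epsilon_{k_l}$ for $0\le i\le\infty$. Let $\lambda$ be the uniform law on $[0,1)^2$, and let $\mu$ be its image under $(s,t)\mapsto(s,t,\varphi_\infty(t))$.

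The law $\mu$ projects onto $\lambda$, and the image of a dyadic square of side $2^{-k}$ has diameter $\ll2^{-k}$. So $\mu$ is regular. Now take a dyadic square of side $2^{1-k_i}$, and rescale the part of $\mu$ above it to unit size and mass. As $i\to\infty$, the result converges, up to translation, to the uniform law on two horizontal rectangles at different heights. Hence $\limsup_{r\to0}\beta_\mu(x,r)>0$ at every point of the support. At $\mu$-almost every point of a Lipschitz image of $\R^2$, however, $\beta_\mu(x,r)\to0$. This follows from the density theorem and the existence of approximate tangent planes \cite[Corollary 2.14 and Theorem 15.19]{Ma}. Such images are therefore $\mu$-null.

For the upper bound, let $\lambda_n$ be the empirical measure of the projected sample, and let $T_l$ now denote averaging over $\mathcal D_l$ under $\lambda$. Let $f$ be $1$-Lipschitz with $f(0)=0$, and put $F_i(s,t)=f(s,t,\varphi_i(t))$. Set $g_0=F_0$ and $g_i=F_i-T_{k_i}F_{i-1}$ for $i\ge1$. Let $i_0$ be the largest $i$ with $k_i<N$, and let $l_i=\min(k_{i+1},N)$. Then
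\[
\sum_{i\le i_0}T_{l_i}g_i=T_NF_{i_0},\qquad|F_\infty-T_NF_{i_0}|\ll2^{-N}.
\]
The function $g_i$ is $1$-Lipschitz on each square $Q\in\mathcal D_{k_i}$, and $|g_i|\ll2^{-k_i}$. Its coefficients in the orthonormal cosine bases $(c_{Q,q})_{q\in\mathbb N^2}$ of these squares therefore satisfy
\[
\sum_{Q,q}(1+|q|^2)\,\hat g_i(Q,q)^2\ll4^{-k_i}.
\]
For each $Q$, the numbers $\|T_{l_i}c_{Q,q}\|_2^2$ are at most $1$, and their sum over $q$ is $4^{l_i-k_i}$. We use the Cauchy--Schwarz inequality, and split the sum at $|q|=2^{l_i-k_i}$:
\[
\sqrt n\,\E\sup_f|(\lambda_n-\lambda)(T_{l_i}g_i)|\ll2^{-k_i}\Big(\sum_{Q,q}\frac{\|T_{l_i}c_{Q,q}\|_2^2}{1+|q|^2}\Big)^{1/2}\ll\sqrt{l_i}.
\]
Since $\sum_{i\le i_0}\sqrt{l_i}\ll\sqrt N$, the theorem follows. \qed

\subsection{Proof of Corollary \ref{qss}}

Every law on $[0,1]^2$ satisfies $\E W_1(\mu_n,\mu)\ll\sqrt{\log n/n}$ \cite{Ta,BL}. So item 1 implies item 2, which clearly implies item 3.

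Assume item 3. By Corollary \ref{fixed}, there are $x_i\in S$ and $r_i\le1$ with $\beta_\mu(x_i,r_i)\to0$. Let $\Pi_i$ be planes for which the averages defining these numbers tend to $0$. Suppose that a point of $S\cap B(x_i,r_i/2)$ is at distance at least $2tr_i$ from $\Pi_i$, with $t\le1/2$. By regularity, the average is then at least $A^{-2}t^3$. Hence $S\cap B(x_i,r_i/2)$ lies within $o(r_i)$ of $\Pi_i$.

Let $\psi_i:S\to S\cap B(x_i,r_i/2)$ be given by quasi-self-similarity. The maps $(\psi_i-x_i)/r_i$ are uniformly bounded and uniformly bi-Lipschitz. By the Arzel\`a--Ascoli theorem, a subsequence converges to a bi-Lipschitz map from $S$ into a plane. This is item 1. \qed

\end{document}
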